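\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bsa}{\mathbf{BSA}}
\newcommand{\as}{\mathbf{AS}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boolean surface area of PTFs: a short proof]
{A short proof of the polylogarithmic bound for the Boolean surface area of polynomial threshold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
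The Boolean surface area $\bsa[f]=\bE\sqrt{s_f}$ of a Boolean function is the expected square root of its sensitivity.
Chang, Slote, Tseng, Volberg, and Zhang deduced from the restriction lemma of Kabanets, Kane, and Lu that it is polylogarithmic in the dimension for polynomial threshold functions $f=\sgn(p)$ of fixed degree $d$.

We give a short direct proof, which yields
\[
\bsa[f]\le C\,d^3\,4^d\,(\log(en))^{2d+1}
\]
and so lowers the exponent from order $d^2$ to order $d$.
We cut the cube into shells according to the dyadic size of $|p|$.
A rank computation shows that each shell carries a bounded amount of surface area, and a pigeonhole argument shows that only polylogarithmically many shells matter.
The only theorem used without proof is the hypercontractive inequality.
The dimension-free tail bound for $s_f$ follows from the same estimate.
\end{abstract}

\keywords{Polynomial threshold functions, sensitivity, Boolean surface area}

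\maketitle

\section{Introduction}
\label{intro}

This note gives a short proof that polynomial threshold functions of bounded degree have polylogarithmic Boolean surface area.

\subsection*{Boolean surface area}
For $x\in\{-1,1\}^n$ and $B\subseteq[n]:=\{1,\dots,n\}$, let $x^{\oplus B}$ be the point obtained by flipping the coordinates of $x$ that lie in $B$.
The \emph{sensitivity} of $f:\{-1,1\}^n\to\{-1,1\}$ at $x$ is
\[
s_f(x):=\#\{\ell\in[n]: f(x^{\oplus\{\ell\}})\ne f(x)\}.
\]
With $x$ uniform on the cube, the \emph{average sensitivity} and the \emph{Boolean surface area} of $f$ are
\[
\as[f]:=\bE\,s_f(x),\qquad \bsa[f]:=\bE\sqrt{s_f(x)}.
\]
The second quantity goes back to Talagrand's isoperimetric inequality \cite{T}.
Jensen's inequality and the bound $s_f\le n$ relate the two:
\begin{equation}\label{eq:as-bsa}
\bsa[f]^2\le\as[f]\le\sqrt n\,\bsa[f].
\end{equation}

\subsection*{The Boolean surface area of PTFs}
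A \emph{polynomial threshold function (PTF) of degree $d$} is a function $f=\sgn(p)$, where $p$ is a real multilinear polynomial of degree at most $d$ and $\sgn(0)=1$.
Throughout, $d\ge1$ and $\log$ is the natural logarithm.

Kane \cite{DK} proved that such an $f$ has average sensitivity at most $\sqrt n$ times a polylogarithmic factor.
OpenAI \cite{GLsol} recently obtained $\as[f]\le 8d\sqrt n$, which settles the asymptotic Gotsman--Linial conjecture.
Through \eqref{eq:as-bsa}, even this bound gives only $\bsa[f]=O_d(n^{1/4})$.
For $d=1$ the largest possible surface area has order $\sqrt{\log n}$, by work of Klivans, O'Donnell, and Servedio \cite{KOS}.

Chang, Slote, Tseng, Volberg, and Zhang \cite[Theorem~1.1]{CSTVZ} showed that for every $d$ there is a constant $K_d$ such that all degree-$d$ PTFs satisfy
\begin{equation}\label{eq:CSTVZ}
\bsa[f]\le 32(\log(en))^{2K_d+1}.
\end{equation}
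Their exponent has order $d^2$ \cite[Section~6]{CSTVZ}.
Their proof, like its variant in \cite{TV}, is a reduction to the PTF restriction lemma of Kabanets, Kane, and Lu \cite{KKL}.
Most of the work lies in that lemma, which rests on the methods of \cite{DK}: regularization by decision trees, the invariance principle, Gaussian anticoncentration, and a recursion on block restrictions.

We prove the following without any of these tools, and without the results of \cite{DK} or \cite{GLsol}.

\begin{theorem}\label{thm:main}
Every degree-$d$ PTF $f:\{-1,1\}^n\to\{-1,1\}$ satisfies
\[
\bsa[f]\le C_d\,(\log(en))^{2d+1},\qquad C_d:=2^{22}d^3\,4^d .
\]
Moreover, \eqref{eq:CSTVZ} holds with $K_d=2d+3$.
\end{theorem}

The same estimate gives the dimension-free statements \cite[Theorem~1.2 and Corollary~1.3]{CSTVZ}.
We write $\log(em)$ in place of $\log m$ so that small $m$ is covered.

\begin{theorem}\label{thm:tail}
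For every degree-$d$ PTF $f$ and every integer $m\ge1$,
\[
\bP[s_f\ge m]\le \frac{C_d\,(\log(em))^{2d+1}}{\sqrt m}.
\]
\end{theorem}

\begin{corollary}\label{cor:moments}
For $0<\alpha<1/2$, the moment $\bE\,s_f^{\alpha}$ of a degree-$d$ PTF is bounded in terms of $\alpha$ and $d$ alone.
\end{corollary}

The idea is to sort the points of the cube by the size of $|p|$.
Adding a small positive constant to $p$ does not change $f$, so we assume from now on that $p$ has no zeros on the cube.
The \emph{shells}
\[
A_j:=\{x: 2^{j-1}<|p(x)|\le 2^j\},\qquad j\in\mathbb Z,
\]
then partition the cube, and we prove two facts about them.

First, each shell contributes $O_d(1)$ to $\bsa[f]$ (Proposition~\ref{prop:one-shell}).
By scaling it is enough to treat $A_0$.
If $x\in A_0$ and $s_f(x)\ge m$, then the bounded function $g=1/(p+\ii)$, where $\ii=\sqrt{-1}$, changes noticeably when $x$ is subjected to noise of rate about $1/m$.
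A dimension count limits how often this can happen.

Second, only polylogarithmically many shells matter (Proposition~\ref{prop:few-shells}).
A random cube of dimension about $\log^2 m$ meets any given set of measure at least $m^{-1/2}$ with probability at least $1/4$.
On such a cube $p$ has few coefficients, and so its values have few orders of magnitude.

The decomposition into shells and these two propositions appear to be new, but their ingredients are not.
Lemma~\ref{lem:rank} and its proof are a complex-valued case of Lemma~2.1 in Grebennikov's note \cite{G} on the polynomial Littlewood--Offord problem, where the argument is credited to GPT-6 Pro.
Probing a point of sensitivity at least $m$ at rate $1/m$, and then summing over $m$, is an idea from \cite{CSTVZ}.
The finite-difference identity in Lemma~\ref{lem:local} is familiar from low-degree testing.
Lemma~\ref{lem:count} is a form of a lemma of Goemans on geometrically growing subset sums \cite{R,GGJ}, proved here by the classical count of distinct subset sums.
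The random cubes of Lemma~\ref{lem:hit} were used for noise sensitivity in \cite{P,DRST}, and that lemma adapts the second-moment sampling arguments of \cite{BSS} and \cite[Lemma~2.4]{ABPSS}.
All four lemmas are proved in full below.

Section~\ref{proofs} contains the proofs.
Section~\ref{comparison} compares the resulting bound with the earlier ones.

\section{Main result and proofs}
\label{proofs}

Fix $f=\sgn(p)$ as above.
We expand complex functions on the cube in the orthonormal basis of monomials $x^S=\prod_{\ell\in S}x_\ell$, writing $g=\sum_{S\subseteq[n]}\widehat g(S)x^S$.
The notation $B\sim\cB_r$ means that $B$ contains each element of $[n]$ independently with probability $r$.

We quote one theorem, Bonami's hypercontractive inequality, and only for indicator functions (see \cite[Section~9.5]{OD}): for $A\subseteq\{-1,1\}^n$ and $0\le\theta\le1$,
\begin{equation}\label{eq:hyper}
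\sum_{S}\theta^{|S|}\,\widehat{\one_A}(S)^2\le \bP[A]^{2/(1+\theta)}.
\end{equation}

\subsection{The surface area of one shell}

Let
\[
g:=\frac1{p+\ii}.
\]
Since $p$ is real, $|g|\le1$.

\begin{lemma}[cf.\ {\cite[Lemma~2.1]{G}}]\label{lem:rank}
We have $\sum_S\sqrt{|S|}\,|\widehat g(S)|^2\le 4d$.
\end{lemma}

\begin{proof}
Let $V_k$ be the span of the monomials of degree at most $k$, with $V_k=\{0\}$ for $k<0$.
Let $H_k:V_k\to V_k^\perp$ be multiplication by $g$ followed by orthogonal projection.
It is a contraction, so its squared Hilbert--Schmidt norm is at most its rank.
It vanishes on $(p+\ii)V_{k-d}\subseteq V_k$, which has the same dimension as $V_{k-d}$ because $p+\ii$ has no zeros.
Its matrix entries are $\bE[g\,x^Tx^U]=\widehat g(T\triangle U)$.
Hence
\[
\sum_{T,U:\ |T|\le k<|U|}|\widehat g(T\triangle U)|^2\le\dim V_k-\dim V_{k-d}=\sum_{k-d<t\le k}\binom nt .
\]
Sum over $0\le k\le n$.
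Each binomial coefficient occurs at most $d$ times, and each pair $(T,U)$ occurs $(|U|-|T|)_+$ times.
Substituting $U=T\triangle S$ and dividing by $2^n$ gives
\[
\sum_S|\widehat g(S)|^2\;\bE (X_S)_+\le d,\qquad X_S:=|T\triangle S|-|T|,
\]
where $T$ is now a uniformly random subset of $[n]$.
The variable $X_S$ is a sum of $|S|$ independent uniform signs, so $\bE X_S^2=|S|$ and $\bE X_S^4\le3|S|^2$.
H\"older's inequality $\bE X_S^2\le(\bE|X_S|)^{2/3}(\bE X_S^4)^{1/3}$ gives $\bE|X_S|\ge\sqrt{|S|/3}$.
By symmetry, $\bE(X_S)_+=\frac12\bE|X_S|\ge\frac14\sqrt{|S|}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $x\in A_0$, let $m$ be an integer with $1\le m\le s_f(x)$, and put $\delta:=\frac1{(d+1)m}$.
Then
\begin{equation}\label{eq:local}
\sum_{\emptyset\ne T\subseteq[d+1]}\bE_{B\sim\cB_{|T|\delta}}\bigl|g(x^{\oplus B})-g(x)\bigr|^2\ge\frac{1}{2^{d+10}\,d}.
\end{equation}
\end{lemma}

\begin{proof}
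Fix a set $I$ of $m$ coordinates to which $f$ is sensitive at $x$.
Form disjoint random sets $B_1,\dots,B_{d+1}$ by placing each element of $[n]\setminus I$, independently, in $B_a$ with probability $\delta$ for each $a$, and in none of them otherwise.
For $\ell\in I$ and $T\subseteq[d+1]$, let $y_{\ell,T}$ be $x$ with the coordinates in $\{\ell\}\cup\bigcup_{a\in T}B_a$ flipped.

A monomial of degree at most $d$ avoids some $B_a$, and then takes the same value at $y_{\ell,T}$ and $y_{\ell,T\triangle\{a\}}$.
Therefore
\[
\sum_{T\subseteq[d+1]}(-1)^{|T|}\bigl(p(y_{\ell,T})-p(x)\bigr)=0 .
\]
The term $T=\emptyset$ has modulus at least $|p(x)|>\frac12$, because flipping $\ell$ changes the sign of $p$.
So the moduli of the other terms add up to at least $\frac12$.

Since $|p(x)|\le1$, any point $y$ with $|p(y)-p(x)|=\Delta$ satisfies
\[
|g(y)-g(x)|=\frac{\Delta}{|p(x)+\ii|\,|p(y)+\ii|}\ge\frac{\Delta}{\sqrt2\,(\sqrt2+\Delta)}\ge\frac14\min\{1,\Delta\}.
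\]
Thus $\sum_{T\ne\emptyset}|g(y_{\ell,T})-g(x)|\ge\frac18$, and by Cauchy--Schwarz
\begin{equation}\label{eq:corner}
\sum_{T\ne\emptyset}|g(y_{\ell,T})-g(x)|^2\ge2^{-d-7}
\end{equation}
for every $\ell\in I$ and every outcome of $B_1,\dots,B_{d+1}$.

Now fix $T\ne\emptyset$ and take $B\sim\cB_r$ with $r=|T|\delta\in[\delta,1/m]$.
The $m$ events $B\cap I=\{\ell\}$ are disjoint, and each has probability $r(1-r)^{m-1}\ge\delta/e$.
Conditionally on $B\cap I=\{\ell\}$, the point $x^{\oplus B}$ has the law of $y_{\ell,T}$.
By \eqref{eq:corner}, the left side of \eqref{eq:local} is therefore at least
\[
\frac\delta e\sum_{\ell\in I}\bE\sum_{T\ne\emptyset}|g(y_{\ell,T})-g(x)|^2\ge\frac{2^{-d-7}}{e(d+1)}\ge\frac1{2^{d+10}\,d}.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:one-shell}
For every $j\in\mathbb Z$,
\[
\bE\bigl[\sqrt{s_f}\;\one_{A_j}\bigr]\le 2^{17}d^2\,4^d .
\]
\end{prop}

\begin{proof}
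Replacing $p$ by $2^{-j}p$, we may assume $j=0$.
By Parseval's identity and a union bound,
\[
\bE_{B\sim\cB_r}\bE_x\bigl|g(x^{\oplus B})-g(x)\bigr|^2
=4\sum_S\bP\bigl[|S\cap B|\text{ is odd}\bigr]\,|\widehat g(S)|^2
\le4\sum_S\min\{1,r|S|\}\,|\widehat g(S)|^2 .
\]
The left side of \eqref{eq:local} is nonnegative for every $x$.
It has fewer than $2^{d+1}$ terms, each with rate $r\le1/m$.
Averaging it over the cube and using Lemma~\ref{lem:local}, we get for every integer $m\ge1$
\[
\bP[x\in A_0,\ s_f(x)\ge m]\le 2^{13}d\,4^d\sum_S\min\Bigl\{1,\frac{|S|}m\Bigr\}\,|\widehat g(S)|^2 .
\]
Multiply by $m^{-1/2}$ and sum over $m$.
For integers $s\ge0$,
\[
\sqrt s\le\sum_{m=1}^s\frac1{\sqrt m}
\qquad\text{and}\qquad
\sum_{m=1}^\infty\frac1{\sqrt m}\min\Bigl\{1,\frac sm\Bigr\}\le4\sqrt s .
\]
Hence $\bE[\sqrt{s_f}\,\one_{A_0}]\le2^{15}d\,4^d\sum_S\sqrt{|S|}\,|\widehat g(S)|^2$, and Lemma~\ref{lem:rank} completes the proof.
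\end{proof}

\subsection{The number of shells}

We will twice use the inequality
\begin{equation}\label{eq:elem}
1+2a\log_2u\le2au\qquad(a\ge1,\ u\ge1),
\end{equation}
which holds because $\log_2u\le u-\frac12$.

\begin{lemma}\label{lem:count}
Let $D\ge1$, and let $q:\{-1,1\}^k\to\mathbb R$ be a linear combination of at most $D$ monomials.
Then $|q|$ takes values in at most $4D\log_2(2D)$ of the intervals $(2^{j-1},2^j]$, $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
Suppose that $|q|$ takes values in $r$ intervals whose indices $j$ have the same parity.
It suffices to show that $r\le2D\log_2(2D)$.
Choose one point for each interval, and order these points $z_1,\dots,z_r$ so that $|q(z_{a+1})|>2|q(z_a)|$.
Each $|q(z_a)|$ exceeds the sum of its predecessors, so the $2^r$ sums $\sum_{a\in J}q(z_a)$, $J\subseteq[r]$, are distinct.

Such a sum is determined by the integers $\sum_{a\in J}z_a^S$, one for each monomial $z^S$ of $q$.
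As $J$ varies, each of these integers ranges over an interval of length $r$.
Hence $2^r\le(r+1)^D$.
For $u:=2^{r/(2D)}$ this reads $u^2\le1+2D\log_2u$.
By \eqref{eq:elem} we get $u\le2D$, which is the required bound on $r$.
\end{proof}

Define a random map $\phi:\{-1,1\}^k\to\{-1,1\}^n$ by
\[
\phi(z):=\bigl(\sigma_1z_{h(1)},\dots,\sigma_nz_{h(n)}\bigr),
\]
where the signs $\sigma_\ell\in\{-1,1\}$ and the labels $h(\ell)\in[k]$ are all uniform and independent.

\begin{lemma}\label{lem:hit}
Let $m\ge2$ and $k\ge\log^2m$.
For every $A\subseteq\{-1,1\}^n$, the image of $\phi$ meets $A$ with probability at least $\frac14\min\{1,\sqrt m\,\bP[A]\}$.
\end{lemma}

\begin{proof}
We may assume $\mu:=\bP[A]>0$.
Put $\nu:=\max\{\mu,m^{-1/2}\}\le1$, and let $Z$ be the fraction of points $z$ with $\phi(z)\in A$.
Each $\phi(z)$ is uniform, so $\bE Z=\mu$.

Fix $z,z'$ and let $\rho:=\frac1k\sum_az_az'_a$ and $\theta:=|\rho|$.
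Given $\phi(z)$, the point $\phi(z')$ is obtained by flipping each coordinate independently with probability $(1-\rho)/2$.
By \eqref{eq:hyper},
\[
\bP[\phi(z)\in A,\ \phi(z')\in A]=\sum_S\rho^{|S|}\,\widehat{\one_A}(S)^2
\le\mu\cdot\mu^{\frac{1-\theta}{1+\theta}}
\le\mu\cdot\nu^{1-2\theta}
\le\mu\nu\,m^{\theta}.
\]
Average over independent uniform $z,z'$.
Then $k\rho$ is a sum of $k$ independent uniform signs, so
\[
\frac{\bE Z^2}{\mu\nu}\le\bE\bigl[m^{\rho}+m^{-\rho}\bigr]=2\Bigl(\cosh\frac{\log m}k\Bigr)^k\le2\exp\Bigl(\frac{\log^2m}{2k}\Bigr)<4 .
\]
By Cauchy--Schwarz, $\bP[Z>0]\ge(\bE Z)^2/\bE Z^2\ge\mu/(4\nu)=\frac14\min\{1,\sqrt m\,\mu\}$.
\end{proof}

\begin{prop}\label{prop:few-shells}
For every integer $m\ge1$,
\[
\sum_{j\in\mathbb Z}\min\bigl\{1,\sqrt m\,\bP[A_j]\bigr\}\le32\,d\,(\log(em))^{2d+1}.
\]
\end{prop}

\begin{proof}
For $m=1$ the left side equals $1$.
For $m\ge2$, put $L:=\log(em)$ and $k:=\lceil\log^2m\rceil$, so that $k+1\le L^2$.
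By Lemma~\ref{lem:hit}, the left side is at most four times the expected number of shells met by the image of $\phi$.

For every outcome of $\phi$, the function $p\circ\phi$ has degree at most $d$ on $\{-1,1\}^k$.
It is therefore a combination of at most $(k+1)^d\le L^{2d}$ monomials.
By Lemma~\ref{lem:count} and \eqref{eq:elem}, the number of shells met is at most
\[
4L^{2d}(1+2d\log_2L)\le8d\,L^{2d+1}.
\qedhere
\]
\end{proof}

\subsection{Summing over the shells}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tail}]
Fix an integer $m\ge1$.
The contribution of $A_j$ to $\bE\sqrt{\min\{s_f,m\}}$ is at most $\sqrt m\,\bP[A_j]$.
By Proposition~\ref{prop:one-shell}, it is also at most $2^{17}d^24^d$.
Proposition~\ref{prop:few-shells} now gives
\begin{equation}\label{eq:truncated}
\bE\sqrt{\min\{s_f,m\}}\le2^{17}d^2\,4^d\sum_j\min\bigl\{1,\sqrt m\,\bP[A_j]\bigr\}\le C_d\,(\log(em))^{2d+1}.
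\end{equation}
The left side is at least $\sqrt m\,\bP[s_f\ge m]$, which proves Theorem~\ref{thm:tail}.
For $m=n$ it equals $\bsa[f]$, which proves the first assertion of Theorem~\ref{thm:main}.

It remains to put the bound in the form \eqref{eq:CSTVZ}.
If $n\le1024$, then $\bsa[f]\le\sqrt n\le32$.
Otherwise $L:=\log(en)>7.9$, so $2^{17}\le L^6$ and $d^34^d\le12^d\le L^{2d}$.
Thus $C_dL^{2d+1}\le32L^{4d+7}$, which is \eqref{eq:CSTVZ} with $K_d=2d+3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
For integers $s\ge0$ we have $s^\alpha\le\sum_{m=1}^sm^{\alpha-1}$.
By Theorem~\ref{thm:tail},
\[
\bE\,s_f^\alpha\le C_d\sum_{m=1}^\infty m^{\alpha-3/2}(\log(em))^{2d+1},
\]
and the series converges for $\alpha<1/2$.
\end{proof}

\section{Comparison with the earlier bounds for $\bsa$}
\label{comparison}

Besides \eqref{eq:CSTVZ}, the paper \cite{CSTVZ} proves by a block-splitting recursion that
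\[
\bsa[f]\le\exp\bigl(Cd\sqrt{\log(ed)}\,\sqrt{\log n}\bigr),
\]
and finds a range of $(d,n)$ in which this is the better of its two estimates.
Theorem~\ref{thm:main} implies this bound too, up to the value of the absolute constant $C$.
Indeed, $\log\log(en)\le\sqrt{\log n}$, so for $n\ge2$
\[
\bsa[f]\le32(\log(en))^{4d+7}\le\exp\bigl((4d+12)\sqrt{\log n}\bigr).
\]

\begin{rem}
We do not determine the optimal exponent; for $d=1$ we obtain $3$, while the sharp value is $1/2$ \cite{KOS}.
The exponent in Proposition~\ref{prop:few-shells} cannot be lowered below $d$.
A polynomial of degree at most $d$ in $k$ variables can take arbitrary values on a Hamming ball of radius $d$, so it can have $\binom kd$ nonempty shells.
Each has measure at least $2^{-k}$, and so contributes $1$ to the sum when $m=4^k$.
An exponent independent of $d$ would therefore require more than a bound that is the same for all shells.
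\end{rem}

\begin{thebibliography}{ABPSS24}

\bibitem[ABPSS24]{ABPSS}
P.~Amireddy, A.~R. Behera, M.~Paraashar, S.~Srinivasan, and M.~Sudan.
\newblock Local correction of linear functions over the Boolean cube.
\newblock arXiv:2403.20305, 2024.

\bibitem[BSS17]{BSS}
M.~Bafna, S.~Srinivasan, and M.~Sudan.
\newblock Local decoding and testing of polynomials over grids.
\newblock arXiv:1709.06036, 2017.

\bibitem[CSTVZ26]{CSTVZ}
F.~Chang, J.~Slote, C.-K. Tseng, A.~Volberg, and H.~Zhang.
\newblock Estimates for the Boolean surface area of polynomial threshold functions.
\newblock arXiv:2604.08095, 2026. Earlier versions by Chang, Slote, Volberg, and Zhang.

\bibitem[DRST14]{DRST}
I.~Diakonikolas, P.~Raghavendra, R.~A. Servedio, and L.-Y. Tan.
\newblock Average sensitivity and noise sensitivity of polynomial threshold functions.
\newblock {\em SIAM J. Comput.}, 43(1):231--253, 2014.

\bibitem[GGJ17]{GGJ}
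M.~X. Goemans, S.~Gupta, and P.~Jaillet.
\newblock Discrete Newton's algorithm for parametric submodular function minimization.
\newblock In {\em Integer Programming and Combinatorial Optimization (IPCO)}. Springer, 2017.

\bibitem[Gre26]{G}
A.~Grebennikov.
\newblock Optimal bound for the polynomial Littlewood--Offord problem.
\newblock arXiv:2610.08708, 2026.

\bibitem[Kan14]{DK}
D.~M. Kane.
\newblock The correct exponent for the Gotsman--Linial conjecture.
\newblock {\em Comput. Complexity}, 23(2):151--175, 2014.

\bibitem[KKL17]{KKL}
V.~Kabanets, D.~M. Kane, and Z.~Lu.
\newblock A polynomial restriction lemma with applications.
\newblock In {\em Proceedings of the 49th ACM Symposium on Theory of Computing}, pages 615--628, 2017.

\bibitem[KOS08]{KOS}
A.~R. Klivans, R.~O'Donnell, and R.~A. Servedio.
\newblock Learning geometric concepts via Gaussian surface area.
\newblock In {\em 49th IEEE Symposium on Foundations of Computer Science}, pages 541--550, 2008.

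\bibitem[O'D14]{OD}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem[Ope26]{GLsol}
OpenAI.
\newblock Average sensitivity of polynomial threshold functions.
\newblock Preprint, September 25, 2026, \texttt{github.com/openai/math}.

\bibitem[Per21]{P}
Y.~Peres.
\newblock Noise stability of weighted majority.
\newblock In {\em In and Out of Equilibrium 3}, volume~77 of {\em Progr. Probab.}, pages 677--682. Birkh\"auser, 2021.

\bibitem[Rad98]{R}
T.~Radzik.
\newblock Fractional combinatorial optimization.
\newblock In {\em Handbook of Combinatorial Optimization}, volume~1. Kluwer, 1998.

\bibitem[Tal93]{T}
M.~Talagrand.
\newblock Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem.
\newblock {\em Geom. Funct. Anal.}, 3(3):295--314, 1993.

\bibitem[TV26]{TV}
C.-K. Tseng and A.~Volberg.
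\newblock Small moments of the sensitivity of polynomial threshold functions.
\newblock arXiv:2606.16004, 2026.

\end{thebibliography}
\end{document}
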